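\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\asub}{\sqsubset}

\begin{document}
\title{Note on the strong chromatic number of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r$ be fixed and let $n$ be large. We prove that an $r$-partite graph with classes of size $n$ and minimum degree at least $(r-\frac32)n$ has a $K_r$-factor. The bound is best possible. Equivalently, the strong coloring conjecture $\chi_s\le 2\Delta$ holds for all large graphs whose maximum degree is linear in their order. This removes the error term from a theorem of Lo and Sanhueza-Matamala.
\end{abstract}

\section{Introduction}
A \emph{system} is a graph together with a partition of its vertices into \emph{parts} of a common size $n$. An \emph{independent transversal} (IT) is an independent set with exactly one vertex in each part, and a \emph{factor} is a partition of the vertex set into ITs. A graph $H$ is \emph{strongly $n$-colorable} if, after adding the fewest isolated vertices that make its order divisible by $n$, every partition into parts of size $n$ gives a system with a factor. The least such $n$ is the \emph{strong chromatic number} $\chi_s(H)$; see Alon~\cite{Alon} and Fellows~\cite{Fellows}.

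The strong coloring conjecture asserts that $\chi_s(H)\le2\Delta(H)$ for every graph $H$ with an edge. It is stated explicitly by Aharoni, Berger and Ziv~\cite{ABZ}, who proved its fractional version. Alon~\cite{Alon} gave the first bound linear in $\Delta$, and Haxell improved it to $3\Delta-1$ in~\cite{H04} and to $(\frac{11}4+o(1))\Delta$ in~\cite{H08}. Axenovich and Martin~\cite{AM} and Johansson, Johansson and Markstr\"om~\cite{JJM} proved the conjecture for $\Delta(H)\ge v(H)/6$, that is, for at most three parts. For an arbitrary bounded number of parts, the best result we know of is asymptotic.

\begin{Theorem}[Lo and Sanhueza-Matamala,~\cite{LS}]
For all $c,\varepsilon>0$, every sufficiently large graph $H$ with $\Delta(H)\ge c\,v(H)$ satisfies $\chi_s(H)\le(2+\varepsilon)\Delta(H)$.
\end{Theorem}

Exchanging edges and non-edges between different parts turns a factor into a $K_r$-factor of an $r$-partite graph. So this is a multipartite tiling problem. In contrast with the multipartite Hajnal--Szemer\'edi theorem~\cite{KM}, only the total degree of each vertex is bounded. We determine the exact threshold.

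\begin{Theorem}\label{upper}
For every $r\ge2$ there is $n_0$ such that every $r$-partite graph $G$ with classes of size $n\ge n_0$ and
$$\delta(G)\ge(r-1)n-\lfloor n/2\rfloor$$
has a $K_r$-factor. Consequently, for every $c>0$, every sufficiently large graph $H$ with $\Delta(H)\ge c\,v(H)$ satisfies $\chi_s(H)\le2\Delta(H)$.
\end{Theorem}

The second statement follows from the first with $n=2\Delta(H)$ and $r\le\lceil1/(2c)\rceil$. A well-known example shows that the degree condition cannot be weakened.

\begin{Theorem}\label{lower}
For all $r,n\ge2$ there is an $r$-partite graph $G$ with classes of size $n$ and $\delta(G)=(r-1)n-\lfloor n/2\rfloor-1$ that has no $K_r$-factor.
\end{Theorem}

Our proof takes its scheme from the work of Zhao~\cite{Zhao} and of Hladk\'y and Schacht~\cite{HS} on bipartite tilings. An approximate degree condition suffices unless $G$ has an almost empty pair of sets of size about $n/2$. If one set of such a pair is too large, the exact condition provides many disjoint stars in the pair, and their centers are moved out of the set. For us, stars with one edge suffice. The new ingredients are a stability version of the fractional theorem of~\cite{ABZ} and an induction that handles nested extremal pairs. We obtain no explicit value of $n_0$, and we do not treat graphs of sublinear maximum degree.

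\section{Lower bound}
We work throughout with the system $H$ complementary to $G$, and we write $h=\lfloor n/2\rfloor$. The condition of Theorem~\ref{upper} becomes $\Delta(H)\le h$.

For Theorem~\ref{lower}, take sets $X$ and $Y$ of size $h+1$ in two different parts, and let the edges of $H$ be all the pairs between $X$ and $Y$. An IT has at most one vertex in $X\cup Y$. Since $|X\cup Y|>n$, there is no factor.

The following operation gives many more examples; compare the constructions in~\cite{ST,HW}. Take a system without a factor and split one part $W$ into sets $X'$ and $Y'$ of sizes $h$ and $n-h$. Add a new complete bipartite graph with sides $X$ and $Y$ of sizes $n-h$ and $h$, and replace $W$ by the two parts $X\cup X'$ and $Y\cup Y'$. Each member of a factor of the new system would have exactly one vertex in $X\cup Y$, and hence exactly one in $W$. So the new system has no factor either. In Section~\ref{extremal} we reverse this operation.

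\section{Upper bound}
This section contains the proof of Theorem~\ref{upper}. We allow edges inside a part. They count towards degrees, but have no effect on ITs.

\subsection{Fractional factors}
A \emph{fractional factor} gives nonnegative weights to the ITs so that those containing any given vertex have total weight $1$.

\begin{Lemma}\label{frac}
For all $r$ and $\eta>0$ there is $\gamma>0$ with the following property. Let $R$ be a system with $r$ parts of size $k$ and $\Delta(R)\le(\frac12+\gamma)k$ that has no fractional factor. Then $R$ contains a complete bipartite graph whose sides lie in two different parts and have at least $(\frac12-\eta)k$ vertices each.
\end{Lemma}

Step~1 of the proof is a variant of Haxell's argument~\cite{H01}. The first exchange in Step~2 comes from the proof of the fractional theorem; see~\cite{ABZ,GHH}. Induced matchings as in Step~3 were used by Haxell and Szab\'o~\cite{HSz}.

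\begin{proof}
Delete the edges inside the parts $V_1,\dots,V_r$. Choose constants $\min(\eta,1/r)\gg\delta_1\gg\dots\gg\delta_r=\gamma$. In this proof the constants in $O(\cdot)$ depend only on $r$.

Choose weights $\lambda_K\ge0$ on the ITs, with maximum sum, such that $\sigma(v):=1-\sum_{K\ni v}\lambda_K\ge0$ for all $v$. Their sum is $k-m$ for some $m>0$, and $\sigma$ sums to $m$ on every part. Linear programming duality gives \emph{costs} $w(v)\ge0$ such that every IT has cost at least $1$, with equality if $\lambda_K>0$, and $w(v)=0$ whenever $\sigma(v)>0$. The set $Z$ of vertices of cost $0$ meets every part and contains no IT.

Let $B_j$ be the set of vertices $x$ such that at least $k/4$ neighbors of $x$ have fewer than $\delta_jk$ neighbors in the part of $x$. Double counting gives $|B_j|\le4r^2\delta_jk$.

\smallskip\noindent\emph{Step 1: a dominating star forest.}
Fix a maximal collection of parts that has an IT inside $Z$, and a part $V_a$ outside this collection. Consider sequences $(M;x_1,\dots,x_p)$, $p\ge0$, in which $M\subset Z$ is an IT of the collection and, with $Y_j=N(x_j)\cap M$,
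\begin{itemize}
\item $x_j\in Z\setminus B_j$ lies in $V_a$ or in the part of a vertex of $Y_1\cup\dots\cup Y_{j-1}$;
\item $x_j$ has no neighbor in $\{x_l\}\cup Y_l$ for $l<j$;
\item $Y_1,\dots,Y_{p-1}$ are nonempty.
\end{itemize}
The sets $Y_j$ are disjoint, so $p\le r$. Take a sequence for which $(|Y_1|,\dots,|Y_p|,\infty)$ is lexicographically least. Suppose that $p\ge1$ and $Y_p=\emptyset$. By maximality of the collection, $x_p\notin V_a$. Hence $x_p$ shares its part with some $y\in Y_j$, and $(M-y+x_p;x_1,\dots,x_j)$ is a smaller sequence. Thus all $Y_j$ are nonempty.

The set $D=\bigcup_j(\{x_j\}\cup Y_j)$ induces a forest of $p$ stars with centers $x_j$ and with $t=\sum|Y_j|\ge p$ leaves. Let $J$ index $V_a$ and the parts of the leaves, so that $|J|=t+1$. Put $V_J=\bigcup_{i\in J}V_i$ and $Z_J=Z\cap V_J$. Let $B$ be the set of vertices of $Z_J$ with no neighbor in $D$. The sequence cannot be extended, so $B\subset B_{p+1}$. With $\varepsilon=\delta_{p+1}$ we have $|B|=O(\varepsilon k)$.

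Fix $z\in Z\cap V_a$. An IT of cost $1$ that contains no neighbor of $z$ meets $Z\cap V_a$, since otherwise we could lower its cost by using $z$. Counting $\sigma$ as well, we get $|Z\cap V_a|\ge k-\Delta(R)>|B_1|$. Therefore $p\ge1$.

\smallskip\noindent\emph{Step 2: counting.}
Let $g(v)=|N(v)\cap D|$ and $g(K)=\sum_{v\in K}g(v)$. Call an IT \emph{good} if it has cost $1$ and avoids $B$. We claim that $g(K)\ge t$ for every good $K$.

As long as some leaf $y\notin K$ has no neighbor in $K$, put $y$ in place of the vertex $z$ of $K$ in its part. The cost cannot drop, so $z\in Z_J\setminus B$ and $g(z)\ge1=g(y)$. We end with a good $K'$ such that $g(K')\le g(K)$ and $K'\setminus Z=K\setminus Z$. Every leaf $y$ either lies in $K'$, and is adjacent to its center, or has a neighbor in $K'$. This gives $t$ distinct adjacent pairs in $K'\times D$, and proves the claim.

Let $\beta$ be the total weight of the good ITs with $g(K)>t$. Then
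$$(p+t)(\tfrac12+\gamma)k\ge\sum_vg(v)=\sum_K\lambda_Kg(K)+\sum_v\sigma(v)g(v)\ge t(k-m-|B|)+\beta+(t+1)m-|B|.$$
It follows that $p=t$ and $m+\beta=O(\varepsilon k)$. Call a good IT \emph{tight} if $g(K)=t$. The tight ITs have total weight $k-O(\varepsilon k)$.

A \emph{tree matching} is an induced matching of $t$ edges in $Z_J$ that becomes a spanning tree on $J$ when each part is contracted. Since $p=t$, the set $D$ is a tree matching. If we root the tree at any part, the ends of the edges that are farther from the root form an independent set with one vertex in each of the other parts of $J$. We call them the \emph{far ends}.

We claim that a tight $K$ has exactly $t$ vertices in $Z_J$. It has at most $t$, as each contributes to $g(K)$. Suppose that its vertices in two parts $V_b,V_c\subset V_J$ lie outside $Z$. Root the tree at $b$, and perform the exchanges above with the far ends as leaves. Now each edge of $D$ accounts for exactly one adjacent pair in $K'\times D$. Let $u_1v_1,\dots,u_lv_l$ be the path from $c$ to $b$, with far ends $u_i$. Then $v_i$ has no neighbor in $K'$ except possibly $u_i$. Moreover $u_1\notin K'$, and $u_i$ shares its part with $v_{i-1}$ for $i>1$. Putting $v_1,\dots,v_l$ in place of the vertices of $K'$ in their parts therefore gives an IT. Its cost is less than $1$ because $v_l\in V_b$. This contradiction proves the claim.

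Thus $|Z_J|\ge tk-O(\varepsilon k)$. For $v\in D$ let $P(v)$ be the set of vertices of $Z_J$ whose only neighbor in $D$ is $v$. The $2t$ neighborhoods of the vertices of $D$ cover $Z_J\setminus B$, and each has size at most $(\frac12+\gamma)k$. Hence
$$|P(v)|\ge k/2-O(\varepsilon k)\quad\text{and}\quad|N(v)\setminus P(v)|=O(\varepsilon k)\qquad(v\in D).$$

\smallskip\noindent\emph{Step 3: complete pairs.}
Let $I\subset Z_J$ be an independent set with one vertex in each part of $J$. Every tight $K$ contains a neighbor of $I$ outside $V_J$, for otherwise $I\cup(K\setminus V_J)$ is an IT of cost less than $1$. Therefore
\begin{equation}\label{out}
\text{at least $k-O(\varepsilon k)$ edges join $I$ to vertices outside $V_J$.}
\end{equation}
This has the following consequence.
\begin{itemize}
\item[$(*)$] Let $D'$ be a tree matching whose vertices have $O(\varepsilon k)$ neighbors outside $V_J$. Let $uv$ be an edge of $D'$, and let $u'\in Z_J$ have $v$ as its only neighbor in $D'$. Then the parts of $u$ and $u'$ lie in the same component of the tree minus $uv$. In particular, $D'-u+u'$ is a tree matching.
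\end{itemize}
Indeed, otherwise root the tree at the part of $u'$. Then $v$ is not a far end, and $u'$ together with the far ends contradicts~\eqref{out}.

We claim that $P(u)$ is complete to $P(v)$ for every edge $uv$ of $D$. Say $u=x_j$, and suppose that $u'\in P(v)$ and $v'\in P(u)$ are not adjacent. By $(*)$ they lie in different components of the tree minus $uv$. Root these components at the parts of $u'$ and $v'$, and apply~\eqref{out} to $u'$, $v'$ and the far ends. By the degree bound, both $u'$ and $v'$ have only $O(\varepsilon k)$ neighbors in $V_J$. So all but $O(\varepsilon k)$ vertices of $P(u)$ can play the role of $v'$, and each of these has $O(\varepsilon k)$ neighbors in $V_J$. As $\varepsilon\ll\delta_j$, this gives $x_j\in B_j$, a contradiction.

\smallskip\noindent\emph{Step 4: one pair lies in two parts.}
Suppose that the conclusion of the lemma fails. Then we can name the edges of $D$ as $u_jv_j$, $j\in[t]$, so that $P(v_j)$ has at least $\eta k/2$ vertices outside the part of $u_j$. Choose such a vertex $u'_j$ for each $j$. By Step~3 it has only $O(\varepsilon k)$ neighbors outside $P(u_j)$, so we can choose the $u'_j$ pairwise non-adjacent. For $A\subset[t]$ let $D_A$ arise from $D$ by replacing $u_j$ with $u'_j$ for all $j\in A$. By $(*)$ and induction, every $D_A$ is a tree matching.

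Let $e(v)\in\mathbb R^J$ be the unit vector of the part of $v$. The vectors $b_j=e(u_j)-e(v_j)$ form a basis of the space of vectors with coordinate sum zero. Define a matrix $\Lambda$ by $e(u'_j)-e(u_j)=\sum_l\Lambda_{jl}b_l$. In this basis the edge vectors of $D_A$ have determinant $\det(\mathrm{Id}+\Lambda_A)$, where $\Lambda_A$ is the principal submatrix on $A$. By $(*)$, each replacement adds to one edge vector a linear combination of the others. Hence $\det(\mathrm{Id}+\Lambda_A)=1$ for all $A$.

No row of $\Lambda$ is zero, so the digraph of its nonzero entries has a directed cycle, possibly a loop. Let $A$ be the vertex set of a shortest one. The only nonzero entries of $\Lambda_A$ are those on the cycle, and $\det(\mathrm{Id}+\Lambda_A)-1$ is, up to sign, their product. This is a contradiction.
\end{proof}

\subsection{The non-extremal case}
From now on the number of parts is fixed and $n$ runs through an infinite set of integers. All graphs and sets depend on $n$, and all statements are meant for large $n$. Estimates concerning many vertices or sets are uniform. We write $A\asub B$ if $|A\setminus B|=o(n)$, and $A\approx B$ if $A\asub B\asub A$.

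A \emph{dense pair} consists of two disjoint sets $X,Y$ of size $n/2+o(n)$ with $o(n^2)$ non-edges between them. It is \emph{straight} if $X\asub V_i$ and $Y\asub V_j$ for some $i\ne j$. A system is \emph{non-extremal} if it has no straight dense pair along any subsequence. These notions are not affected by changing $o(n)$ vertices or $o(n^2)$ edges, and we also use them for parts of size $n+o(n)$.

\begin{Lemma}\label{nonext}
Let $H$ be a non-extremal system with $r\ge1$ parts and $\Delta(H)\le n/2+o(n)$.
\begin{enumerate}
\item[(i)] There is $\gamma>0$ such that the following holds for every fixed $\varepsilon>0$. If we delete equally many vertices, at most $\gamma n$, from each part, then disjoint ITs cover all but $\varepsilon n$ of the remaining vertices.
\item[(ii)] If $|F|\le n+o(n)$ and $|V_i\setminus F|=\Omega(n)$ for all $i$, then $\Omega(n^r)$ ITs avoid $F$.
\item[(iii)] $H$ has a factor.
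\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume $r\ge2$. We use the regularity, counting and removal lemmas in their standard forms; see~\cite{KS}.

(i) There is $\eta>0$ such that any two sets of at least $(\frac12-2\eta)n$ vertices in different parts have at least $2\eta n^2$ non-edges between them. Let $\gamma_0$ be given by Lemma~\ref{frac}, put $\gamma=\min(\gamma_0,\eta)/10$, and choose $\varepsilon'\ll d\ll\gamma,\varepsilon,1/r$.

Apply the degree form of the regularity lemma to the $r$-partite complement of the remaining graph. All but $\varepsilon'n$ vertices of each part are divided into $k$ clusters of size $L$. After discarding at most $2rdn$ edges at each vertex, every pair of clusters is either empty or $\varepsilon'$-regular of density at least $d$. Let $R$ join two clusters from different parts if their pair is empty. Then $\Delta(R)L\le\Delta(H)+2rdn$, so $\Delta(R)\le(\frac12+\gamma_0)k$. A complete bipartite graph as in Lemma~\ref{frac} would contradict the choice of $\eta$. Hence $R$ has a fractional factor $(\lambda_K)$.

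For each $K$, greedily remove $\lfloor(1-d)\lambda_KL\rfloor$ ITs of $H$ from the clusters of $K$. The counting lemma allows this, as every cluster keeps at least $dL$ vertices. At most $\varepsilon n$ vertices remain.

(ii) Suppose that along a subsequence only $o(n^r)$ ITs avoid $F$. We may assume that each $|F\cap V_i|/n$ converges. By the removal lemma we can add $o(n^2)$ edges so that every IT meets $F$. Deleting $o(n)$ vertices from each part restores the degree bound, and (i) applies to the resulting system. If $F$ has $\Omega(n)$ vertices in at most one part, then $|F|\le n-\Omega(n)$, contrary to~(i). Otherwise, for a small constant $\gamma'>0$, delete $\lfloor\gamma'n\rfloor$ vertices from each part, taking them from $F$ in two of the parts. At most $(1-2\gamma'+o(1))n$ vertices of $F$ remain, again contrary to~(i).

(iii) We use the absorbing method~\cite{RRS,LM}. A \emph{link} of $u,z\in V_i$ is an IT of the other $r-1$ parts that avoids $N(u)\cup N(z)$. We claim that for all $u,v\in V_i$ there are $\Omega(n)$ vertices $z\in V_i$ such that both $u,z$ and $z,v$ have $\Omega(n^{r-1})$ links.

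If not, then along a subsequence there are a vertex $u\in V_i$ and a set $X\subset V_i$ of $n/2+o(n)$ vertices, each having $o(n^{r-1})$ links with $u$. By (ii), applied to the other parts, each $z\in X$ satisfies $V_j\asub N(u)\cup N(z)$ for some $j\neq i$. Then $u$ has $n/2+o(n)$ neighbors in $V_j$, so $j$ does not depend on $z$. Thus $(X,V_j\setminus N(u))$ is a straight dense pair, a contradiction.

Let $U=\{u_1,\dots,u_r\}$ with $u_i\in V_i$. Choose an IT $K=\{v_1,\dots,v_r\}$ and, for each $i$, a vertex $z_i\in V_i$, a link $C_i$ of $u_i,z_i$ and a link $C'_i$ of $z_i,v_i$. Take them all disjoint from each other and from $U$. Their union $A$ has $2r^2$ vertices. It has a factor formed by the sets $C_i+z_i$ and $C'_i+v_i$, while $A\cup U$ has a factor formed by $K$ and the sets $C_i+u_i$ and $C'_i+z_i$. By (ii) and the claim, every $U$ has at least $cn^{2r^2}$ such \emph{absorbers}, for some constant $c>0$.

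Select each set of $2r^2$ vertices independently with probability $\rho n^{1-2r^2}$, where $\rho\ll c,\gamma,1/r$. With positive probability we select $O(\rho n)$ sets, with $O(\rho^2n)$ intersecting pairs, including at least $c\rho n/2$ absorbers for every $U$. Discard the sets that meet another selected set or have no factor. The remaining ones cover at most $\gamma n$ vertices, equally many in each part, and include $c\rho n/4$ absorbers for every $U$. By (i), disjoint ITs cover all but $c\rho n/4$ of the other vertices. Split the uncovered vertices into sets $U$, and give each its own absorber.
\end{proof}

\subsection{The extremal case}\label{extremal}
Assume that $\Delta(H)\le n/2+o(n)$. Let $(X,Y)$ be a straight dense pair, say $X\asub V_1$ and $Y\asub V_2$, and put $X'=V_1\setminus X$ and $Y'=V_2\setminus Y$. To \emph{merge} along this pair is to replace the parts $V_1$ and $V_2$ by the single part $X'\cup Y'$, deleting their other vertices.

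A \emph{plan} of length $q$ is a list of pairwise disjoint dense pairs with the following properties. We can merge along the first $q$ pairs in turn, and the result is non-extremal. The remaining pairs are, up to $\approx$ and the order of their two sets, all the dense pairs that lie inside a single part of this result along some subsequence.

After passing to a subsequence, a plan exists. We merge as long as some subsequence allows it, and then add the remaining pairs. By the degree bound, each part contains at most one of these, up to $\approx$ and order.

The pairs of a plan are its \emph{blocks}, and their sets are \emph{sides}. A \emph{cell} is the intersection of a part with a side, or with the set of vertices that lie in no block.

We define the \emph{cuts} of a plan recursively, up to $\approx$. For $q=0$ they are the parts. For $q>0$, merge along the first block $(X,Y)$ and take any cut $C^*$ of the merged system. If $Y'\asub C^*$ we may replace $Y'$ by $X$, and if $X'\asub C^*$ we may replace $X'$ by $Y$. The cuts are the sets obtained by making none, one or both of these replacements. There are boundedly many cuts, each of size $n+o(n)$.

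\begin{Lemma}\label{cuts}
If $C$ is a cut, $V$ is a part and $|C\cap V|\ge n/2-o(n)$, then $C\cap V\approx V$, or there is a side $S\asub V$ such that $C\cap V\approx S$ or $C\cap V\approx V\setminus S$.
\end{Lemma}

\begin{proof}
We use induction on $q$. The case $q=0$ is trivial. For $q>0$ only $V_1$ and $V_2$ need attention, so let $V=V_1$. If $Y'$ was not replaced by $X$, then $C\cap V_1\approx X'$. If it was, then $Y'\asub C^*$, and by induction $C^*\cap(X'\cup Y')$ is $\approx Y'$ or $\approx X'\cup Y'$. Hence $C\cap V_1\approx X$ or $C\cap V_1\approx V_1$.
\end{proof}

Let $\theta=\theta(n)\to0$ with $\theta n\to\infty$. A \emph{prepared system} has parts of size exactly $n$, maximum degree at most $n/2+o(n)$, a plan, and a set $E$ of $o(\theta n)$ vertices. We require the following, for each block $(S,T)$ taken in either order.
\begin{itemize}
\item[(P1)] $S$ is complete to $T$, and $n/2-o(\theta n)\le|S|\le h$.
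\item[(P2)] Every vertex outside $T$ has $\Omega(\theta n)$ non-neighbors in $S$. Every vertex outside $T\cup E$ has $o(\theta n)$ neighbors in $S$.
\item[(P3)] $E$ is a clique, and each cell has $\Omega(n)$ vertices or is contained in $E$.
\end{itemize}
By (P1), each vertex of $S$ has $o(n)$ neighbors outside $T$.

\begin{Lemma}\label{hall}
In a prepared system, let $(S,T)$ be a block, $V$ a part, and $A\subset S\cap V$ a set with $|S\setminus A|=o(\theta n)$. Let $\mathcal K$ be a family of $|A|$ disjoint independent sets of size at most $r$ that avoid $V\cup T$. Suppose that $o(\theta n)$ members, all avoiding $E$, each come with a forbidden set that misses $\Omega(\theta n)$ vertices of $S$. Then the vertices of $A$ can be added to the members, one to each, so that all members remain independent and none receives a vertex of its forbidden set.
\end{Lemma}

\begin{proof}
Each member has at most one vertex in $E$. So by (P2) it can receive any of $\Omega(\theta n)$ vertices of $A$. Deal greedily with the $o(\theta n)$ members that meet $E$ or have a forbidden set. Each remaining member can receive all but $o(n)$ of the vertices, and each remaining vertex can join all but $o(n)$ of the members. Hall's theorem completes the assignment.
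\end{proof}

A list of \emph{demands} consists of $o(\theta n)$ sets $F$ such that $|F|\le n+o(n)$ and $|C\setminus F|=\Omega(n)$ for every cut $C$. A factor \emph{serves} the list if each demand $F$ has its own member $K_F$ that avoids $F\cup E$ and has a vertex in every block.

\begin{Lemma}\label{prepared}
For every list of demands, a prepared system has a factor that serves it.
\end{Lemma}

\begin{proof}
We use induction on $q$. If $q=0$, choose disjoint ITs $K_F$ avoiding $F\cup E$ greedily, by Lemma~\ref{nonext}(ii). Each block contains all the vertices outside $E$ of some part, so $K_F$ meets it. The rest of the system has a factor by Lemma~\ref{nonext}(iii).

Let $q>0$, and let $(X,Y)$ be the first block, with $X\asub V_1$ and $Y\asub V_2$. Put
$$X_0=X\cap V_1,\quad Y_0=Y\cap V_2,\quad X'=V_1\setminus X,\quad Y'=V_2\setminus Y.$$
By (P3), the sets $X\setminus X_0$ and $Y\setminus Y_0$ lie in $E$.

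Say that a demand $F$ \emph{covers} a side $S$ if $|S\setminus F|<\theta n$. Obtain $F^*$ from $F\setminus(X_0\cup Y_0)$ by adding $Y'$ if $F$ covers $X$, and adding $X'$ if $F$ covers $Y$. Then $|F^*|\le n+o(n)$. If $C^*\asub F^*$ along a subsequence for a cut $C^*$ of the merged system, then $C^*\approx F^*$, and the corresponding replacements give a cut $C\asub F$. This is impossible, so the sets $F^*$ are demands for the merged system.

It suffices to partition $V(H)\setminus(X_0\cup Y_0)$ into a family $\mathcal K$ of $n$ independent sets, each with at most one vertex in every part, such that
\begin{itemize}
\item[(a)] every member meets $X'\cup Y'$;
\item[(b)] a member that meets $X$ also meets $Y'$, and a member that meets $Y$ also meets $X'$;
\item[(c)] each demand $F$ has its own member $K_F$, which avoids $F^*\cup E$, meets every block other than $(X,Y)$, and has exactly one vertex in $X'\cup Y'$.
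\end{itemize}
Indeed, exactly $|X_0|$ members miss $V_1$, and by (b) they avoid $Y$. If $K_F$ is one of them, it meets $Y'$, so $F$ does not cover $X$. Lemma~\ref{hall}, with the forbidden sets $F\cup E$, adds $X_0$ to these members. By (a), this does not change the members that miss $V_2$, and we add $Y_0$ to those in the same way. The result is the required factor.

We obtain $\mathcal K$ from a factor of a prepared system $H^*$ with $r-1$ parts. In both cases below, $H^*$ differs from the merged system as follows: we delete $o(\theta n)$ vertices, add edges that have an end in $E$, and change the part or side of some vertices of $E$. Thus the remaining blocks form a plan of length $q-1$. Property (P3) and the second half of (P2) are inherited, with the set $E\cap V(H^*)$. It remains to check the degree bound, (P1), and the first half of (P2).

\smallskip\noindent\emph{Case 1: neither $X'$ nor $Y'$ is $\approx$ a side.}
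By (P3), both sets differ from every side in $\Omega(n)$ vertices. We claim that there are $\Omega(n^2)$ non-edges between them. Otherwise $(X',Y')$ is a dense pair along a subsequence. Then $o(n^2)$ edges leave $X'\cup Y'$, so this part is never merged again. By the definition of a plan, $X'$ is then $\approx$ a side, a contradiction.

By (P1), we have $0\le n-|X_0|-|Y_0|=o(\theta n)$. Choose a set $L\subset Y'\setminus E$ of this many vertices, each with $\Omega(n)$ non-neighbors in $X'$. Let $H^*$ have the parts $W=(X'\cup Y')\setminus L$ and $V_3,\dots,V_r$, all of size $n$. Join every vertex of $X\setminus X_0$ to $X'$, and every vertex of $Y\setminus Y_0$ to $Y'\setminus L$. The neighborhoods of these vertices in $H^*$ are $\approx X'$ and $\approx Y'$, respectively, so they miss $\Omega(n)$ vertices of every side. Hence $H^*$ is prepared.

For $u\in L$ put $F_u=Y'\cup N_H(u)$, restricted to $V(H^*)$. These sets are demands for $H^*$. Indeed, $|F_u|\le n+o(n)$. If $C\asub F_u$ for a cut $C$ along a subsequence, then $C\approx F_u$, so $Y'\asub C$ and $|W\setminus C|=\Omega(n)$. Lemma~\ref{cuts} then shows that $X'$ or $Y'$ is $\approx$ a side, which is false.

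By induction, $H^*$ has a factor serving all the demands $F^*$ and $F_u$. Add each $u\in L$ to the member that serves $F_u$. The resulting family satisfies (a) and (c), and the added edges ensure~(b).

\smallskip\noindent\emph{Case 2: one of $X'$ and $Y'$ is $\approx$ a side.}
By symmetry, let $Y'\approx S$ for a block $(S,T)$. Put $S_0=S\cap V_2$ and $U=Y'\setminus S$. By (P3), both $U$ and $S\setminus S_0$ lie in $E$. As $|U|=n-|Y_0|-|S_0|$, property (P1) allows us to split $U$ into sets $U_1,U_2$ with
$$|U_1|=n-h-|S_0|\ge h-|S_0|,\qquad|U_2|=h-|Y_0|.$$
Choose $S_1\subset S_0$ of size $|X_0|-|U_1|$. By (P2), we can choose distinct vertices $t(v)\in T\setminus E$, for $v\in U_2$, such that $t(v)$ is not adjacent to $v$. None of them lies in $V_2$. Let $T_1$ be the rest of $T$. Since $|X|,|T|\le h$, we have
\begin{equation}\label{sizes}
|S_1|+|X\setminus X_0|=|X|-|U_1|\le|S_0|,\qquad|T_1|=|T|-|U_2|\le|Y_0|.
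\end{equation}

To form $H^*$, start with the parts $W=X'\cup U_1\cup S_1$ and $V_3,\dots,V_r$, all of size $n$. For each $v\in U_2$, delete $t(v)$ and put $v$ in its place. The vertex $v$ keeps its own edges and is also joined to all neighbors of $t(v)$ outside $S_0$. Finally, replace the block $(S,T)$ by
$$S^*=S_1\cup(X\setminus X_0)\cup(S\setminus S_0),\qquad T^*=T_1\cup(Y\setminus Y_0),$$
and add all edges between $S^*$ and $T^*$.

By~\eqref{sizes}, we have $|S^*|\le|S|\le h$ and $|T^*|\le|Y|\le h$, so (P1) holds. The vertices of $X\setminus X_0$ lose their neighbors in $Y_0$ and gain $T^*$, and those of $Y\setminus Y_0$ lose $X_0$ and gain $S^*$. A vertex $v\in U_2$ inherits $o(n)$ neighbors from $t(v)$, and only $o(\theta n)$ in any side, because $t(v)\notin E$. Hence the degree bound and (P2) hold too.

By induction, $H^*$ has a factor serving the demands $F^*$. As $E$ is a clique, each member has at most one vertex in $U$. Call a member \emph{eligible} if it avoids $U\cup T_1$. By~\eqref{sizes}, at least $n-|U|-|Y_0|=|S_0|$ members are eligible. The members that avoid $U$ and meet $S_1\cup(X\setminus X_0)$ are eligible, since $S^*$ is complete to $T^*$, and by~\eqref{sizes} there are at most $|S_0|$ of them. Extend them to a family $\mathcal K_0$ of exactly $|S_0|$ eligible members.

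A member serving a demand avoids $E$ and meets $S^*\cup T^*$. So either it meets $S_1$ and belongs to $\mathcal K_0$, or it meets $T_1$ and does not. We leave these members unchanged. From all other members we remove the vertices of $S_1$. Next we add each $t(v)$ to the member containing $v$, regarding $v$ again as a vertex of $V_2$. This member is independent in $H$. Finally, by Lemma~\ref{hall}, we distribute the unused vertices of $S_0$ over the members of $\mathcal K_0$ that serve no demand.

The resulting family has at most one vertex of each part in each member, and satisfies~(c). A member that lost a vertex of $S_1$, or that meets $X$, either meets $U$ or belongs to $\mathcal K_0$. In both cases it now meets $Y'$. A member that meets $Y$ contains a vertex of $T^*\cap E$ outside $V_2$, so in $H^*$ it avoided $S_1\cup U$, and its vertex in $W$ lies in $X'$. This proves (a) and~(b).
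\end{proof}

\subsection{Proof of Theorem~\ref{upper}}
Suppose that for some $r$ and infinitely many $n$ there is a system $H$ with $\Delta(H)\le h$, no edges inside the parts, and no factor. Pass to a subsequence on which $H$ has a plan and each cell has $\Omega(n)$ or $o(n)$ vertices. We turn $H$ into a prepared system. This is the only step that uses the exact degree bound.

For each block $(S,T)$, only $o(n^2)$ edges at $S$ do not go to $T$. We can therefore choose $\zeta\to0$ so slowly that $\zeta n\to\infty$, every side has $n/2\pm\zeta n$ vertices, and the following set $E_0$ has at most $\zeta n$ vertices. It consists of the cells of size $o(n)$ and, for each block $(S,T)$ in either order, of the vertices of $T$ with more than $\zeta n$ non-neighbors in $S$ and the vertices outside $T$ with more than $\zeta n$ neighbors in $S$.

Put $\theta=\sqrt\zeta$. For a block $(S,T)$, let $S^+$ be the set of all vertices with fewer than $\theta n$ non-neighbors in $T$, and define $T^+$ symmetrically. These sets are pairwise disjoint by the degree bound, and $S\setminus E_0\subset S^+\subset S\cup E_0$.

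\smallskip\noindent\emph{Moving the centers.}
Suppose that $|S^+|=h+e$ with $e>0$, and note that $e=O(\zeta n)$. Every vertex of $T\setminus E_0$ has at least $e$ non-neighbors in $S^+$. The bipartite graph of non-edges between these two sets has at least $en/3$ edges and maximum degree at most $\theta n$. By K\"onig's theorem it has a matching of size at least $e/(3\theta)\ge3e$. Select $e$ pairs from this matching. If $T^+$ is also too large, we treat the side with the smaller excess first, and so can take all selected pairs disjoint.

Call the end $f\in S^+$ of a selected pair a \emph{center}, and the other end $m(f)\in T\setminus E_0$ its \emph{mate}. Let $S^\circ$ be $S^+$ without its centers, so that $|S^\circ|\le h$ for every side. Let $E$ consist of $E_0$, the centers and the mates. Let $C(f)$ be the cell of $m(f)$ with $E$ removed. Then $C(f)\subset T^\circ$ and $|C(f)|=\Omega(n)$.

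Form $H'$ from $H$ by making $E$ a clique and making every pair $(S^\circ,T^\circ)$ complete. In addition, for each center $f\in S^+$, delete the edges from $f$ to $C(f)$, and join $f$ to the $O(\zeta n)$ vertices of $N_H(m(f))\setminus S^+$. Each vertex gains $o(n)$ neighbors, and we changed $o(n^2)$ edges. So the pairs $(S^\circ,T^\circ)$ form a plan for $H'$, and (P1) and (P3) hold. A vertex outside $T^+$ has at least $\theta n-O(\zeta n)$ non-neighbors in $S^\circ$, and a center in $T^+$ has $\Omega(n)$. A vertex outside $T^\circ\cup E$ has $O(\zeta n)$ neighbors in $S^\circ$. Thus $H'$ is prepared, and it has a factor by Lemma~\ref{prepared}.

\smallskip\noindent\emph{Returning to $H$.}
Each member of this factor has at most one vertex in $E$. A member $K$ can fail to be independent in $H$ only if it contains a center $f\in S^+$ and a vertex $z\in C(f)$. In that case, let $K_1$ be the member containing $m=m(f)$. Choose $z'\in C(f)$ such that its member $K_2$ avoids $E$ and has not been altered before, and such that
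$$K_1-m+z'\qquad\text{and}\qquad K_2-z'+z$$
are independent in $H$. Only $o(n)$ choices of $z'$ fail. Indeed, $K_1-m$ avoids $S^\circ\cup E$ and so has $o(n)$ neighbors in $C(f)$, while $K_2$ avoids $S^\circ$ and $z$ has $o(n)$ neighbors outside $S^\circ$.

The set $K-z+m$ is independent in $H$ as well. Its only vertex in $S^+$ is $f$, which is not adjacent to $m$ in $H$, and all neighbors of $m$ outside $S^+$ were joined to $f$ in $H'$. Replace $K$, $K_1$ and $K_2$ by these three ITs. Doing so for each offending center in turn gives a factor of $H$. This contradiction proves Theorem~\ref{upper}.\qed

\end{document}
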